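\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\setcitestyle{authoryear,round}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\X{{\mathbf X}}
\def\g{{\mathbf g}}
\def\bu{{\mathbf u}}
\def\bb{{\boldsymbol\beta}}
\def\bmu{{\boldsymbol\mu}}
\def\bD{{\boldsymbol\Delta}}
\def\bS{{\boldsymbol\Sigma}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\eps{\varepsilon}
\def\KL{{\mathrm{KL}}}

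\begin{document}
\title{Sparse SGD with Bounded Memory:\\ Optimal Trade-offs for Storage, Communication, and Attribute Access}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work determines how many observations are needed to estimate an $s$-sparse regression vector in dimension $d$ when the data are seen once and only $B$ bits are kept between observations. For squared error $\eps$, Steinhardt and Duchi (2015) proved a lower bound of order $sd/(B\eps)$ and, for identity covariance, an upper bound of order $sd/(B\eps^2)$ up to logarithms. We improve both bounds until they meet. At noise level $\sigma$, for all sufficiently small $\eps$ and all $B\gtrsim s\log(d\sigma^2/\eps)$, the minimax sample size is, up to constant factors,
$$
\frac{s\sigma^2}{\eps}\bigg\{\log\frac ds+\frac dB\log\frac{s\sigma^2}{\eps}\bigg\}.
$$

The upper bound is attained by stochastic gradient descent (SGD) on a working support, which is enlarged by a tournament among accumulated gradient coordinates. It allows correlated covariates and martingale-type dependence, and it needs no incoherence or signal strength condition. The lower bound holds for all randomized estimators, whatever their running time. We also find the minimax sample size when $B$ bits are communicated, or $B$ attributes are read, per observation. In both cases the factor $\log(s\sigma^2/\eps)$ disappears.
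\end{abstract}

\section{Introduction}
\label{sec:intro}

Sparse linear regression is a basic model for data with many features, few of which matter. Without resource constraints, an $s$-sparse vector in $\RR^d$ can be estimated to squared error $\eps$ from order $s\sigma^2\log(d/s)/\eps$ observations, and this is optimal \citep{raskutti}. Stochastic gradient methods come close to this rate in one pass while storing $O(d)$ numbers \citep{agarwal,swl}. The answer itself occupies only about $s$ numbers, which can be far fewer. It is therefore natural to ask how the sample size grows as the memory shrinks from the ambient dimension to the size of the answer.

This question was posed by \citet{sd}. They showed that an estimator with $B$ bits of memory needs $\Omega(sd/(B\eps))$ observations. For covariates with identity covariance, they gave an algorithm that uses $\widetilde O(B+s)$ bits and $\widetilde O(sd/(B\eps^2))$ observations. The survey of \citet{berg} reports the same two bounds, and to our knowledge the optimal trade-off has remained open. The lower bound of \citet{sd} applies even when $B$ new bits may be recorded for \emph{each} observation. It thus leaves a second question: does the need to overwrite old information carry a cost of its own?

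This paper answers both questions. Our starting point is the sparse SGD method of \citet{szz}, which divides online sparse regression into two tasks. Single observations drive SGD on a working support, and the accumulated stochastic gradient reveals the coordinates that this support lacks. Both tasks are analyzed through conditional Orlicz norms, so the data need not be independent. Their method stores all $d$ entries of the accumulated gradient. The division is useful for us because only the second task involves the ambient dimension, and that task can be carried out a few coordinates at a time.

The form of the answer has a simple explanation. A coefficient of size $\sqrt{\eps/s}$ becomes visible after about $N=s\sigma^2/\eps$ observations. A counter that sums $N$ terms takes about $\log N$ bits, so $B/\log N$ coordinates can be watched at once. This suggests $Nd\log(N)/B$ observations in total. Scanning the coordinates block by block already gives the right power of $\eps$, but a union bound over the coordinates loses a factor $\log d$. The main work is to remove this loss under correlated designs, and to prove that no encoding of the counters can save the factor $\log N$. Our contributions are as follows.

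\begin{enumerate}
\item {\it Optimal Memory--Sample Trade-off:} Theorem~\ref{thm:main} gives the minimax sample size up to constant factors, jointly in $d$, $s$, $B$, $\sigma$ and $\eps$.

\item {\it Sparse SGD with Sublinear Memory:} Section~\ref{sec:upper} gives an algorithm that attains this sample size. Its memory is counted in bits, including all indices and counters. It starts from zero and requires only bounded sparse eigenvalues and conditionally sub-Gaussian data.

\item {\it A Lower Bound Specific to Memory:} Section~\ref{sec:lower} strengthens the bound of \citet{sd} by the factor $\log(s\sigma^2/\eps)$. The proof shows that a successful estimator must hold information about observations of many different ages at the same time.

\item {\it Communication and Attribute Constraints:} The same algorithm is optimal when the budget limits the bits sent, or the attributes read, per observation (Theorem~\ref{thm:other}). The minimax sample size is then of order $(s\sigma^2/\eps)\{\log(d/s)+d/B\}$. A memory constraint is therefore strictly more costly than a communication constraint of the same size.
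\end{enumerate}

\paragraph*{Notation} We write $[d]=\{1,\ldots,d\}$ and $\|\cdot\|$ for the Euclidean norm. For a vector $\bu$, $[\bu]_j$ is an entry, $[\bu]_{\cS}$ is a subvector, and $\cH_{\cS}(\bu)$ is obtained by setting the entries outside $\cS$ to zero. Logarithms are natural unless a base is shown. We use $I(\cdot\,;\cdot)$ for mutual information and $\KL$ for Kullback--Leibler divergence. The letters $c,C$ denote positive absolute constants, and $C_\kappa$ depends only on the condition number $\kappa$ introduced below. Their values may change between occurrences.

\section{Sparse Linear Regression with Bounded Memory}
\label{sec:model}

At times $t=1,2,\ldots$ we observe $(\X_t,Y_t)\in\RR^d\times\RR$, where
$$
Y_t=\X_t^\top\bb^*+\xi_t,\qquad \bb^*\in\cB:=\{\bb\in\RR^d:\ |\mathrm{supp}(\bb)|\le s,\ \|\bb\|\le R\}.
$$
We write $\cS^*=\mathrm{supp}(\bb^*)$ and assume $d\ge 8s$ throughout.

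\subsection{Preliminaries: Memory Model and Conditional Orlicz Norm}

\begin{definition}[$B$-Bit Estimator]
\label{def:memory}
A $B$-bit estimator based on $n$ observations has a fixed initial state $M_0$ and computes
$$
M_t=\phi_t(M_{t-1},\X_t,Y_t,U)\in\{0,1\}^B\quad(t\in[n]),\qquad \widehat\bb=\psi(M_n,U).
$$
The maps $\phi_t$ and $\psi$ are arbitrary measurable functions. The random seed $U$ is independent of the data.
\end{definition}

The clock and the seed are free in this definition, which makes the lower bound stronger. Our algorithm can afford to store its clock, and it never reuses a random bit.

Let $\cF_t$ be generated by the observations and the random bits used before time $t$, and let $\cF_t^+$ also include $\X_t$. As in \citet{szz}, $\|W|\cF\|_{\Psi_\alpha}\le v$ means that $\EE\{\exp(|W/v|^\alpha)|\cF\}\le2$ almost surely. Fix an integer $\kappa\ge1$ and set
\begin{equation}
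m=64\kappa s,\qquad K=\lceil16\kappa\log(16\kappa)\rceil,\qquad \bar s=2s+Km.
\label{eq:const}
\end{equation}

\begin{assumption}[Covariates: Sparse Eigenvalues and Conditional Tails]
\label{assm:cov}
There is an unknown deterministic matrix $\bS$ with $\EE\{\X_t\X_t^\top|\cF_t\}=\bS$ for all $t$. Every $\bar s$-sparse unit vector $\bu$ satisfies $1/\kappa\le\bu^\top\bS\bu\le1$ and $\|\bu^\top\X_t|\cF_t\|_{\Psi_2}\le2$.
\end{assumption}

\begin{assumption}[Noise: Conditional Mean and Tails]
\label{assm:noise}
For all $t$, $\EE\{\xi_t|\cF_t^+\}=0$ and $\|\xi_t|\cF_t^+\|_{\Psi_2}\le2\sigma$.
\end{assumption}

The upper bounds in Assumption~\ref{assm:cov} fix the scale of the covariates. The quantities $s,\kappa,\sigma,R$ are known to the estimator. Unlike \citet{szz}, we require a constant conditional second moment, because different coordinates will be examined at different times. We do not need their bounds on the correlations between coordinates.

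\begin{example}
\label{ex:bench}
In the \emph{benchmark model}, the observations are i.i.d., $\X_t$ is uniform on $\{\pm1\}^d$, and $\xi_t\sim N(0,\sigma^2)$ is independent of $\X_t$. It satisfies both assumptions for every $\kappa\ge1$. For a dependent example, take any $\bS$ with the stated sparse eigenvalues and let $\X_t=\bS^{1/2}\mathbf O_t\boldsymbol\zeta_t$, where $\mathbf O_t$ is an $\cF_t$-measurable orthogonal matrix and $\boldsymbol\zeta_t$ is a fresh uniform sign vector. The noise may be conditionally centered Gaussian with any $\cF_t^+$-measurable variance at most $\sigma^2$.
\end{example}

\subsection{Minimax Sample Complexity}

Let $n^*(B,\eps)$ be the smallest $n$ for which some $B$-bit estimator satisfies $\EE\|\widehat\bb-\bb^*\|^2\le\eps$ for every $\bb^*\in\cB$ and every process obeying Assumptions~\ref{assm:cov} and~\ref{assm:noise}.

\begin{theorem}[Optimal Memory--Sample Trade-off]
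\label{thm:main}
Suppose
\begin{equation}
0<8\eps\le\min\{R^2,\ \sigma^4/R^2\}
\label{eq:range}
\end{equation}
and $B\ge C_\kappa\, s\log(d\sigma^2/\eps)$. Then
$$
c\,\frac{s\sigma^2}{\eps}\bigg\{\log\frac ds+\frac dB\log\frac{s\sigma^2}{\eps}\bigg\}\ \le\ n^*(B,\eps)\ \le\ C_\kappa\frac{s\sigma^2}{\eps}\bigg\{\log\frac ds+\frac dB\log\frac{s\sigma^2}{\eps}\bigg\}.
$$
The lower bound holds already in the benchmark model, and for every $B\ge1$.
\end{theorem}

Theorem~\ref{thm:main} combines Theorems~\ref{thm:upper} and~\ref{thm:lower} below. All proofs are in the appendices.

\begin{remark}[Memory Needed for the Offline Rate]
The unconstrained sample size $s\sigma^2\log(d/s)/\eps$ is attainable, up to constants, exactly when
$$
B\gtrsim d\,\frac{\log(s\sigma^2/\eps)}{\log(d/s)}.
$$
Thus about $d/\log(d/s)$ counters suffice, and their precision cannot be reduced by more than a constant factor without adding counters.
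\end{remark}

\begin{remark}[Range of the Parameters]
When $R$ and $\sigma$ are comparable, \eqref{eq:range} only asks that $\eps\le c\sigma^2$. Some condition on $B$ is necessary, since Lemma~\ref{lem:reduction} shows that no sample size suffices if $B<cs\log(d/s)$. Outside \eqref{eq:range}, and in particular without noise, Theorem~\ref{thm:upper} still gives an upper bound, but we do not prove that it is optimal. The constant $C_\kappa$ is polynomial in $\kappa$, and we have not optimized it.
\end{remark}

\section{Sparse SGD with Bounded Memory}
\label{sec:upper}

The construction has three steps. Section~\ref{sec:fixed} treats SGD in finite precision on a fixed support. Section~\ref{sec:select} selects new coordinates with few counters. Section~\ref{sec:combined} alternates the two. We write
$$
\g_t(\bb)=(\X_t^\top\bb-Y_t)\X_t,\qquad F(\bb)=(\bb-\bb^*)^\top\bS(\bb-\bb^*)
$$
for the stochastic gradient and the excess risk.

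Two operations keep the state finite. The clipping map $\cC_A$ projects a number onto $[-A,A]$. The rounding map $\cR_\gamma$ sends $x$ at random to one of the two neighboring multiples of $\gamma$, so that $\EE\cR_\gamma(x)=x$. Both act entrywise on vectors. Rounding uses fresh randomness at each time, but the roundings of different entries at the same time need not be independent.

\subsection{Quantized SGD: Fixed Support}
\label{sec:fixed}

For $\cS\subseteq[d]$, let $\cK_{\cS}$ be the set of vectors supported on $\cS$ with all entries in $[-R,R]$. Starting from $\bb_0\in\cK_{\cS}$, we run $N$ steps of
\begin{equation}
\bb_{t+1}=\cC_R\Big(\bb_t-\cR_\gamma\big(\eta_t\cH_{\cS}(\g_t(\bb_t))\big)\Big),\qquad \eta_t=\frac{2\kappa}{t+t_0},\qquad t_0=288\kappa^2\bar s,
\label{eq:sgd}
\end{equation}
where time is counted from the start of the run. This is the fixed-support update of \citet{szz}, with their form of stepsize, followed by rounding and clipping. If $R$ and the entries of $\bb_0$ are multiples of $\gamma$, so are the entries of every iterate.

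In Lemmas~\ref{lem:sgd} and~\ref{lem:select} and Proposition~\ref{prop:round}, the starting vector and support may depend on the past. Expectations are conditional on that past.

\begin{lemma}
\label{lem:sgd}
Suppose Assumptions~\ref{assm:cov} and~\ref{assm:noise} hold, $|\cS|\le\bar s-s$, and $\gamma\le\sigma/(N+t_0)$. Then
$$
\EE F(\bb_N)\le\Big(1+\frac1{8\kappa}\Big)\min_{\bb\in\cK_{\cS}}F(\bb)+C_\kappa\frac sN\big\{\sigma^2+F(\bb_0)\big\}.
$$
\end{lemma}

The support $\cS$ may miss any part of $\cS^*$. The first term measures the resulting bias, and the next step reduces it.

\subsection{Quantized SGD: Support Selection}
\label{sec:select}

Fix the current estimate $\bb$. The gradient $\g_t(\bb)$ has conditional mean $\bmu=\bS(\bb-\bb^*)$, and we want to find the large entries of $\bmu$ using $O(b)$ counters, where $b\ge m$ is an integer. Most coordinates can be discarded after a short test. Long tests and long indices are reserved for the few that remain. Define
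$$
L=\lceil\log_2\log(ed/s)\rceil,\qquad c_l=\max\{m,\lceil2^{-l}b\rceil\},\qquad A=\sqrt N\,(\sigma+2R\sqrt{\bar s}).
$$

\noindent\textbf{Tournament.} For $0\le l\le L$, cut $[d]$ into consecutive \emph{level-$l$ windows} of length $4^lb$, the last of which may be shorter. Every coordinate is a survivor of its level-$0$ window. A window of level $l\ge1$ is processed as follows.
\begin{enumerate}
\item Process its at most four subwindows of level $l-1$ from left to right. Their survivors are the \emph{candidates} of the window.
\item Read $2^lN$ new observations and accumulate, for each candidate $j$,
$$
G_j=\sum_t\cR_\sigma\big(\cC_A([\g_t(\bb)]_j)\big).
$$
\item If $l<L$, the $c_l$ candidates with the largest $|G_j|$ survive (all of them, if there are fewer). Then erase the counters.
\end{enumerate}
The level-$L$ windows are processed from left to right. A running list holds the $m$ level-$L$ candidates with the largest $|G_j|$ seen so far, together with their counters. The output $\cJ$ is the final list. Ties are broken by index.

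\begin{lemma}
\label{lem:select}
Suppose Assumptions~\ref{assm:cov} and~\ref{assm:noise} hold, and $\bb\in\cK_{\cS}$ with $|\cS|\le\bar s-s$. The tournament reads a deterministic number of observations, at most $N\{d/b+4\log(ed/s)\}$. Its output satisfies $|\cJ|\le m$ and
$$
\EE\big\|[\bmu]_{\cS^*\setminus\cJ}\big\|^2\le\frac{F(\bb)}{8\kappa}+C\frac sN\big\{\sigma^2+\kappa F(\bb)\big\}.
$$
\end{lemma}

The error bound contains no logarithm, and the terms $d/b$ and $\log(ed/s)$ in the sample size are added rather than multiplied. The tournament may select false coordinates and miss true ones. The lemma controls only the gradient mass that is missed, which is why no signal strength condition appears.

\subsection{Quantized SGD: Estimation and Support Selection}
\label{sec:combined}

A \emph{round of length $N$} starts from a pair $(\cS,\bb)$ with $\bb\in\cK_{\cS}$. It runs the tournament at $\bb$, replaces $\cS$ by $\cS\cup\cJ$, and runs $N$ steps of \eqref{eq:sgd} from $\bb$ on new observations. Denote the last iterate by $\bb^+$.

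\begin{proposition}
\label{prop:round}
Suppose Assumptions~\ref{assm:cov} and~\ref{assm:noise} hold, $|\cS|+m\le\bar s-s$, and $\gamma\le\sigma/(N+t_0)$. There is a constant $C^*\ge1$, depending only on $\kappa$, such that
$$
\EE F(\bb^+)\le\Big(1-\frac1{8\kappa}\Big)F(\bb)+C^*\frac sN\big\{\sigma^2+F(\bb)\big\}.
$$
\end{proposition}

\noindent\textbf{Algorithm.} Let $k_*=\lceil\log_2(R^2/\eps)\rceil$, and set
$$
\eps_k=2^{-k}R^2,\qquad N_k=\big\lceil128\kappa^2C^*s(1+\sigma^2/\eps_k)\big\rceil,\qquad \gamma=R\big/\big\lceil R(N_{k_*}+t_0)/\sigma\big\rceil.
$$
Start from $\cS=\emptyset$ and $\bb=\mathbf0$. In epoch $k=1,\ldots,k_*$, perform $K$ rounds of length $N_k$. At the end of the epoch, keep the $s$ entries of $\bb$ of largest magnitude, set the others to zero, and reset $\cS=\mathrm{supp}(\bb)$. The output $\widehat\bb$ is the vector held after the last epoch.

\begin{theorem}[Upper Bound]
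\label{thm:upper}
Suppose Assumptions~\ref{assm:cov} and~\ref{assm:noise} hold, $0<\eps\le\min\{\sigma^2,R^2/2\}$, and $b\ge m$. Let $w=\log_2\{s(\sigma^2+R^2)/\eps\}$. Then $\EE\|\widehat\bb-\bb^*\|^2\le\eps$, and the following bounds hold deterministically.
\begin{enumerate}
\item \textbf{Observations.} The algorithm reads at most
$$
C_\kappa\, s\Big(\frac{\sigma^2}{\eps}+\log\frac{R^2}{\eps}\Big)\Big(\log\frac ds+\frac db\Big)
$$
observations.
\item \textbf{Memory.} Its state has at most $C_\kappa\{bw+s\log(d/s)\}$ bits.
\item \textbf{Attributes.} It uses at most $4b+\bar s$ entries of each $\X_t$, chosen before time $t$.
\end{enumerate}
\end{theorem}

Since $\sigma$ is only an upper bound on the noise level, smaller noise is covered by taking $\sigma^2=\eps$.

\section{Lower Bounds with Bounded Memory}
\label{sec:lower}

This section works in the benchmark model of Example~\ref{ex:bench}. An estimator is \emph{$\eps$-accurate} if $\EE\|\widehat\bb-\bb^*\|^2\le\eps$ for every $\bb^*\in\cB$. We assume
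\begin{equation}
0<8\eps\le\min\{R^2,s\sigma^2\},\qquad\text{and set}\quad\delta=\sqrt{8\eps/(s\sigma^2)}\in(0,1].
\label{eq:delta}
\end{equation}

\subsection{Reduction to One Hidden Coordinate}

We first define $d+1$ laws for an i.i.d.\ stream $(\X_t,Z_t)$ with $\X_t$ uniform on $\{\pm1\}^d$. Under $\PP_j$, $j\in[d]$, the variable $Z_t$ equals $\delta[\X_t]_j$ plus independent standard Gaussian noise. Under $\PP_0$, it is independent of $\X_t$ and has the same marginal law, namely $\frac12N(\delta,1)+\frac12N(-\delta,1)$. We write $\PP_j^W$ for the law of a statistic $W$ under $\PP_j$.

\begin{lemma}
\label{lem:reduction}
Under \eqref{eq:delta}, every $\eps$-accurate randomized estimator $\widehat\bb$ based on $n$ observations has the following properties.
\begin{enumerate}
\item[(i)] We have $n\ge\frac56\delta^{-2}\log(d/s)$. If it is a $B$-bit estimator, then $B\ge\frac5{12}s\log(d/s)$.
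\item[(ii)] There are a value of the seed and a set $\cS_0$ of size $s-1$ such that, when the estimator is given the responses $Y_t=\sigma(\delta\sum_{i\in\cS_0}[\X_t]_i+Z_t)$,
$$
\sum_{j\notin\cS_0}\KL\big(\PP_0^{\widehat\bb}\,\|\,\PP_j^{\widehat\bb}\big)\ge d/3.
$$
\end{enumerate}
\end{lemma}

Part (i) is a classical type of bound. Part (ii) reveals all but one element of the support. The last element can still be almost anywhere in $[d]$, and revealing the others costs nothing, however large their contribution to the response.

\subsection{Information Across Time Scales}

\begin{proposition}[Divergence Bound]
\label{prop:scales}
Let $\delta\in(0,1]$. Let $M_0$ be fixed and $M_t=\phi_t(M_{t-1},\X_t,Z_t)\in\{0,1\}^B$ for deterministic maps $\phi_t$. Then
$$
\sum_{j=1}^d\KL\big(\PP_0^{M_n}\,\|\,\PP_j^{M_n}\big)\le\frac{C\delta^2B\,(n+1/\delta)}{\log(e/\delta)}.
$$
\end{proposition}

The proof looks at the state only once every $2^q$ steps. The resulting bound is dominated by the information that the state holds about observations of age roughly $2^q$. Information about different ranges of ages adds up to at most $B$. There are about $\log(e/\delta)$ usable values of $q$, and averaging over them produces the denominator.

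\begin{theorem}[Lower Bound]
\label{thm:lower}
Under \eqref{eq:delta}, every $\eps$-accurate $B$-bit estimator uses
$$
n\ge c\,\frac{s\sigma^2}{\eps}\bigg\{\log\frac ds+\frac dB\log\frac{s\sigma^2}{\eps}\bigg\}
$$
observations.
\end{theorem}

\subsection{Communication and Attribute Constraints}

We now compare memory with two other budgets. In the \emph{communication model}, the holder of observation $t$ sends a $B$-bit message, which may depend on the seed and all earlier messages. The estimate is a function of the seed and all messages. In the \emph{attribute model}, the learner uses the past to choose at most $B$ coordinates, and then sees $Y_t$ and those entries of $\X_t$. Memory is unlimited in both models.

\begin{theorem}[Communication and Attribute Access]
\label{thm:other}
Consider the benchmark model under \eqref{eq:range}, and let $B\ge C\{s+\log(s\sigma^2/\eps)\}$. In both the communication model and the attribute model, the smallest sample size of an $\eps$-accurate estimator is, up to absolute constants,
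$$
\frac{s\sigma^2}{\eps}\bigg\{\log\frac ds+\frac dB\bigg\}.
$$
\end{theorem}

When both theorems apply and $B\le d/\log(d/s)$, the sample sizes in Theorems~\ref{thm:main} and~\ref{thm:other} differ by a factor of order $\log(s\sigma^2/\eps)$. In this range the lower bound of \citet{sd} has the right order for communication, and no argument that also applies to communication could give the right order for memory.

\subsection{Related Literature}

The closest earlier work is \citet{sd}. Their algorithm implements $\ell_1$-regularized dual averaging with a count sketch, and their lower bound adapts Assouad's method. Their regularity conditions are not identical to ours, as we assume sub-Gaussian sparse marginals and allow an unknown covariance. \citet{bgmnw} also prove communication lower bounds for sparse estimation. Other memory--sample trade-offs concern different regimes, such as parity learning \citep{raz} and dense regression at high accuracy \citep{ssv}.

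Our algorithm takes its overall design and its conditional analysis from \citet{szz}. Estimating a gradient block by block, while reading the current support, was used by \citet{murata} in the attribute model, with guarantees up to logarithmic factors. Giving longer tests to fewer candidates is the principle of median elimination \citep{evendar} and distilled sensing \citep{haupt}. Multi-level tournaments for streams of arms appear in \citet{assadi}, and \citet{acharya} use interaction to remove a logarithm in sparse mean estimation under communication constraints. The comparison vector in the proof of Proposition~\ref{prop:round} follows the usual analysis of greedy sparse optimization \citep{sssz}.

The problem in Proposition~\ref{prop:scales} is a version of the hide-and-seek problem of \citet{shamir}, and comparing each alternative with a common null law follows his approach. The need for logarithmically many bits per counter was established for the coin problem by \citet{bgw}. The idea of charging separately for different time scales appears there and in \citet{bz}. Proposition~\ref{prop:scales} combines these ideas into a bound on the product of memory and sample size that is valid for every stream length.

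\newpage
\appendix
\begin{center}
\textbf{\Large Supplementary Materials to ``Sparse SGD with Bounded Memory''}
\end{center}

\section{Proofs in Section~\ref{sec:model}}
\label{app:main}

\subsection{Proof of Theorem~\ref{thm:main}}

Condition \eqref{eq:range} implies $8\eps\le\sigma^2$ and $R^2/\eps\le(\sigma^2/\eps)^2$. In particular \eqref{eq:delta} holds, and Theorem~\ref{thm:lower} gives the lower bound. Moreover,
\begin{equation}
\log(R^2/\eps)\le2\sigma^2/\eps,\qquad w\le C\log(s\sigma^2/\eps).
\label{eq:simplify}
\end{equation}
Let $C'$ be the constant in the memory bound of Theorem~\ref{thm:upper}, and take $b=\lfloor B/(2C'w)\rfloor$. Since $\log(d\sigma^2/\eps)=\log(d/s)+\log(s\sigma^2/\eps)$, the condition on $B$ ensures $b\ge m$ and $C's\log(d/s)\le B/2$. The algorithm therefore fits in $B$ bits, and $d/b\le4C'dw/B$. Theorem~\ref{thm:upper} and \eqref{eq:simplify} give the upper bound. \qed

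\section{Proofs in Section~\ref{sec:upper}}

We first record three properties of the gradient. Let $\bb$ be $\cF_t$-measurable, suppose $\bD=\bb-\bb^*$ is $\bar s$-sparse, and put $v^2=\sigma^2+\|\bD\|^2$. We have $[\g_t(\bb)]_j=[\X_t]_j(\X_t^\top\bD-\xi_t)$. The $\Psi_1$ norm of a product is at most the product of the $\Psi_2$ norms, which here is at most $4(\|\bD\|+\sigma)\le6v$. Hence
\begin{equation}
\EE\{\g_t(\bb)|\cF_t\}=\bS\bD,\qquad \big\|[\g_t(\bb)]_j\big|\cF_t\big\|_{\Psi_1}\le6v,\qquad \EE\{[\g_t(\bb)]_j^2|\cF_t\}\le72v^2,
\label{eq:grad}
\end{equation}
where the last bound uses $1+x^2/2\le e^{|x|}$. We also use $F(\bb)\le\|\bD\|^2\le\kappa F(\bb)$ without further comment.

\subsection{Proof of Lemma~\ref{lem:sgd}}

Let $\bb^\circ$ minimize $F$ over $\cK_{\cS}$. Write $F_0=F(\bb_0)$ and $x_t=\EE\|\bb_t-\bb^\circ\|^2$. Since $F(\bb^\circ)\le F_0$, we have $\|\bb^\circ-\bb^*\|^2\le\kappa F_0$ and $x_0\le4\kappa F_0$. First-order optimality on the convex set $\cK_{\cS}$ gives $(\bb_t-\bb^\circ)^\top\bS(\bb^\circ-\bb^*)\ge0$. Therefore
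$$
(\bb_t-\bb^\circ)^\top\bS(\bb_t-\bb^*)\ge\|\bb_t-\bb^\circ\|^2/\kappa.
$$
Clipping does not increase the distance to $\bb^\circ$. The rounding error is conditionally centered and has squared norm at most $\bar s\gamma^2$. Expanding the square and using \eqref{eq:grad}, we obtain
$$
x_{t+1}\le\Big(1-\frac{2\eta_t}{\kappa}\Big)x_t+72\bar s\eta_t^2\big(\sigma^2+2\kappa F_0+2x_t\big)+\bar s\gamma^2.
$$
Put $z=t+t_0$ and $V=2\sigma^2+4\kappa F_0$. For $t<N$, the parameter choices give
$$
144\bar s\eta_t\le1/\kappa,\qquad72\bar s\eta_t^2=t_0/z^2,\qquad\bar s\gamma^2\le t_0\sigma^2/z^2.
$$
Thus $x_{t+1}\le(1-2/z)x_t+t_0V/z^2$. If $x_t\le t_0V/z$, then $x_{t+1}\le t_0V(z-1)/z^2\le t_0V/(z+1)$. Since $x_0\le V$, induction yields $x_N\le t_0V/N$.

Finally, the triangle inequality for the seminorm induced by $\bS$, followed by Young's inequality, gives
$$
F(\bb_N)\le\Big(1+\frac1{8\kappa}\Big)F(\bb^\circ)+(1+8\kappa)\|\bb_N-\bb^\circ\|^2.
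$$
Take expectations and use $t_0\le C_\kappa s$. \qed

\subsection{Proof of Lemma~\ref{lem:select}}

There are $\lceil d/(4^lb)\rceil$ windows at level $l$. The number of observations is therefore
$$
N\sum_{l=1}^L2^l\lceil d/(4^lb)\rceil\le N(d/b+2^{L+1})\le N\{d/b+4\log(ed/s)\}.
$$
For the error bound, let $\bD$ and $v$ be as in \eqref{eq:grad}. The entries of $\bD$ are at most $2R$ in magnitude, so $A\ge\sqrt Nv$.

\medskip\noindent\textbf{Accuracy of one counter.} Condition on the past at the moment when a level-$l$ window begins step 2. Its candidates are then fixed. For a candidate $i$, put $\widehat\mu_i=G_i/(2^lN)$.

By \eqref{eq:grad}, clipping changes the conditional mean of each summand by at most $72v^2/A\le72v/\sqrt N$. Rounding leaves that mean unchanged. Each summand is at most $|[\g_t(\bb)]_i|+\sigma$ in magnitude, so its conditional $\Psi_1$ norm is at most $8v$, and at most $16v$ after centering. Apply Lemma~\ref{lem:bernstein} with $2^lN$ terms and $u=x/\sqrt N$. For every $x\ge1$, it gives
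\begin{equation}
\PP\big(|\widehat\mu_i-[\bmu]_i|\ge104\,vx/\sqrt N\big)\le p_l(x):=2\exp(-2^lx).
\label{eq:counter}
\end{equation}

\noindent\textbf{Few entries of $\bmu$ are large.} For an $\bar s$-sparse unit vector $\bu$, the Cauchy--Schwarz inequality gives $(\bu^\top\bS\bD)^2\le(\bu^\top\bS\bu)F(\bb)\le F(\bb)$. Thus the squares of any $m/2$ entries of $\bmu$ sum to at most $F(\bb)$. With $\theta=\sqrt{2F(\bb)/m}$, fewer than $m/2$ coordinates satisfy $|[\bmu]_i|>\theta$.

\medskip\noindent\textbf{Probability of losing a coordinate.} Fix $j$ and put $x=\sqrt N|[\bmu]_j|/(416v)$. Suppose first that $|[\bmu]_j|\ge2\theta$ and $x\ge1$. Call a candidate $i$ \emph{inaccurate} at a given level if $|\widehat\mu_i-[\bmu]_i|\ge|[\bmu]_j|/4$. By \eqref{eq:counter}, this has conditional probability at most $p_l(x)$ at level $l$. If $j$ is accurate, it strictly outranks every accurate candidate $i$ with $|[\bmu]_i|\le\theta$.

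Suppose $j$ is eliminated at a level $l<L$. Then $c_l$ candidates rank above it, and fewer than $m/2\le c_l/2$ of them have $|[\bmu]_i|>\theta$. So either $j$ is inaccurate, or at least $c_l/2$ candidates in its window are. The window has at most $4c_{l-1}\le8c_l$ candidates. By Markov's inequality, this event has probability at most $17p_l(x)$.

At level $L$, each coordinate is scored at most once. The expected number of inaccurate candidates over all level-$L$ windows is thus at most $dp_L(x)$. By the same argument, $j$ is eliminated at this level with probability at most $(1+2d/m)p_L(x)$. Since $x\ge1$ and $2^L\ge1+\log(d/s)$, we have $p_L(x)\le2e^{-x}s/d$. Summing over the levels gives $\PP(j\notin\cJ)\le Ce^{-x}$, and hence
$$
[\bmu]_j^2\,\PP(j\notin\cJ)\le Cx^2e^{-x}v^2/N\le Cv^2/N.
$$
If instead $|[\bmu]_j|<2\theta$ or $x<1$, then $[\bmu]_j^2\le4\theta^2+Cv^2/N$. Sum over $j\in\cS^*$, and use $4s\theta^2=F(\bb)/(8\kappa)$ and $v^2\le\sigma^2+\kappa F(\bb)$. \qed

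\subsection{Proof of Proposition~\ref{prop:round}}

Let $\cS'=\cS\cup\cJ$, $\bD=\bb-\bb^*$, $F=F(\bb)$, and $D=\|[\bmu]_{\cS^*\setminus\cJ}\|^2$. Consider
$$
\bb'=\bb-\kappa^{-1}\cH_{\cS'}(\bD).
$$
Each entry of $\bb'$ on $\cS'$ is a convex combination of the corresponding entries of $\bb$ and $\bb^*$. Hence $\bb'\in\cK_{\cS'}$. Outside $\cS'$, the vector $\bD$ is supported on $\cS^*\setminus\cJ$. Since $\bmu^\top\bD=F$,
$$
\bmu^\top\cH_{\cS'}(\bD)\ge F-\sqrt D\,\|\bD\|\ge F-\sqrt{\kappa DF}\ge\tfrac34F-\kappa D.
$$
Also $\cH_{\cS'}(\bD)^\top\bS\cH_{\cS'}(\bD)\le\|\bD\|^2\le\kappa F$. Expanding the quadratic form gives
$$
F(\bb')\le F-\frac2\kappa\Big(\frac34F-\kappa D\Big)+\frac F\kappa=\Big(1-\frac1{2\kappa}\Big)F+2D.
$$
By Lemma~\ref{lem:select},
$$
\EE\min_{\bu\in\cK_{\cS'}}F(\bu)\le\Big(1-\frac1{4\kappa}\Big)F+C\frac sN(\sigma^2+\kappa F).
$$
Apply Lemma~\ref{lem:sgd} conditionally on the history at the end of the tournament. The claim follows because $(1+\frac1{8\kappa})(1-\frac1{4\kappa})\le1-\frac1{8\kappa}$. \qed

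\subsection{Proof of Theorem~\ref{thm:upper}}

\noindent\textbf{Estimation error.} During an epoch, the working support has size at most $s+Km=\bar s-s$. Also $\gamma\le\sigma/(N_k+t_0)$ for all $k\le k_*$. So Proposition~\ref{prop:round} applies to every round.

Let $e_k$ be the expected squared error after epoch $k$, with $e_0=\|\bb^*\|^2\le\eps_0$. Since $C^*s/N_k\le1/(16\kappa)$, each round of epoch $k$ satisfies
$$
\EE F(\bb^+)\le\Big(1-\frac1{16\kappa}\Big)\EE F(\bb)+\frac{C^*s\sigma^2}{N_k}.
$$
By the choice of $K$ in \eqref{eq:const}, the vector $\bb$ held after the $K$ rounds obeys
$$
\EE F(\bb)\le\frac{e_{k-1}}{16\kappa}+\frac{16\kappa C^*s\sigma^2}{N_k}.
$$
Thresholding replaces $\bb$ by a nearest $s$-sparse vector, which at most doubles its distance to $\bb^*$. Therefore
$$
e_k\le4\kappa\,\EE F(\bb)\le\frac{e_{k-1}}4+\frac{64\kappa^2C^*s\sigma^2}{N_k}\le\frac{e_{k-1}}4+\frac{\eps_k}2.
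$$
Induction gives $e_k\le\eps_k$, and $\eps_{k_*}\le\eps$.

\medskip\noindent\textbf{Observations and attributes.} A round of length $N$ reads at most $N\{1+d/b+4\log(ed/s)\}$ observations. Since $\eps_{k_*}>\eps/2$, we have $\sum_kN_k\le C_\kappa s(k_*+\sigma^2/\eps)$. This proves part 1. Each observation is used only through $Y_t$, the entries on the working support, and the entries on at most $4c_0=4b$ candidates. This proves part 3.

\medskip\noindent\textbf{Memory.} We have $w\ge1$, and each of $s$, $R^2/\sigma^2$ and $N_{k_*}$ is at most $C_\kappa2^w$. An entry of $\bb$ is a multiple of $\gamma$ in $[-R,R]$, so it takes at most $C_\kappa w$ bits. A level-$l$ counter is a multiple of $\sigma$ of magnitude at most $2^lN(A+\sigma)$, so it takes at most $C_\kappa w+l$ bits. A set of at most $p$ points in a known interval of length $\ell$ takes at most $Cp\log(2+\ell/p)$ bits, by encoding the gaps between its points.

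The schedule is deterministic, so the clock determines the epoch, the round and the active windows. The state has five components.
\begin{enumerate}
\item The clock takes at most $C_\kappa\{w+\log(d/s)\}$ bits.
\item The working support and the iterate take at most $C_\kappa s\{w+\log(d/s)\}$ bits.
\item At each level $l\ge1$ there is at most one active candidate list. It has at most $4c_{l-1}$ points in a window of length $4^lb\le8^lc_{l-1}$. These lists take at most $C\sum_{l=1}^Llc_{l-1}\le C(b+mL^2)$ bits in total.
\item Only one window accumulates counters at a time. They take at most $4c_{l-1}(C_\kappa w+l)\le C_\kappa(bw+mL)$ bits.
\item The running list and its counters take at most $C_\kappa s\{\log(d/s)+w+L\}$ bits.
\end{enumerate}
Since $L^2\le C\log(d/s)$ and $s\le m\le b$, part 2 follows. \qed

\section{Proofs in Section~\ref{sec:lower}}

\subsection{Proof of Lemma~\ref{lem:reduction}}

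For $|\cS|=s$, let $\bb_{\cS}$ equal $\sigma\delta$ on $\cS$ and zero elsewhere. Then $\|\bb_{\cS}\|^2=8\eps\le R^2$, so $\bb_{\cS}\in\cB$. Draw $\cS$ uniformly and set $\bb^*=\bb_{\cS}$. Let $\bb_{\widehat\cS}$ be a vector of this form nearest to $\widehat\bb$. The triangle inequality gives
$$
2\sigma^2\delta^2|\cS\setminus\widehat\cS|=\|\bb_{\widehat\cS}-\bb_{\cS}\|^2\le4\|\widehat\bb-\bb_{\cS}\|^2.
$$
Taking expectations, we obtain
\begin{equation}
\EE|\cS\cap\widehat\cS|\ge3s/4.
\label{eq:overlap}
\end{equation}

(i) Put $\lambda=\log(d/s)\ge3\log2$. If $\cS$ and $\widehat\cS$ were independent, their overlap would be hypergeometric. Its moment generating function is at most that of a binomial variable with parameters $s$ and $s/d$ \citep[Theorem~4]{hoeffding}. At $\lambda$, this is at most $(1+e^\lambda s/d)^s=2^s$. Inequality \eqref{eq:dv} below, applied to the joint law and the product of the marginals, gives
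$$
I(\cS;\widehat\cS)\ge\tfrac34s\lambda-s\log2\ge\tfrac5{12}s\log(d/s).
$$
On the other hand, $I(\cS;\widehat\cS)$ is at most the average divergence of the law of the data under $\bb_{\cS}$ from its law under $\bb^*=\mathbf0$. That divergence is $ns\delta^2/2$, which proves the bound on $n$. For a $B$-bit estimator we also have $I(\cS;\widehat\cS)\le I(\cS;M_n|U)\le B$.

(ii) Generate $\cS$ as $\cS_0\cup\{j\}$, where $\cS_0$ is a uniform set of size $s-1$ and $j$ is uniform outside it. Given $\cS$ and $\widehat\cS$, the index $j$ is uniform on $\cS$. So \eqref{eq:overlap} gives $\PP(j\in\widehat\cS)\ge3/4$. Fix $\cS_0$ and a seed for which the conditional probability is at least $3/4$.

With the responses defined in the lemma, $\PP_j$ for $j\notin\cS_0$ generates exactly the benchmark model with parameter $\bb_{\cS_0\cup\{j\}}$. Let $p=d-s+1$. Since $|\widehat\cS|=s$ on every input,
$$
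\frac1p\sum_{j\notin\cS_0}\big\{\PP_j(j\in\widehat\cS)-\PP_0(j\in\widehat\cS)\big\}\ge\frac34-\frac sp\ge\frac12.
$$
By the inequalities of Pinsker and Jensen, the average of the $p$ divergences is at least $1/2$. Their sum is at least $p/2\ge d/3$. \qed

\subsection{Proof of Proposition~\ref{prop:scales}}

Let $Q\ge0$ be an integer with $2^Q\le1/\delta$. Extend the i.i.d.\ stream to the times $-2^Q<t<n+2^Q$. Set $M_t=M_0$ for $t\le0$ and $M_t=M_n$ for $t\ge n$.

The sequence $Z=(Z_t)$ has the same law under $\PP_0,\ldots,\PP_d$. In Steps 1--3 we condition on it. Let $D_j$ be the conditional divergence of $\PP_0^{M_n}$ from $\PP_j^{M_n}$. By convexity,
\begin{equation}
\KL\big(\PP_0^{M_n}\,\|\,\PP_j^{M_n}\big)\le\EE_ZD_j.
\label{eq:convex}
\end{equation}
Given $Z$, all the signs $[\X_t]_i$ are independent. They are fair under $\PP_0$. Under $\PP_j$, the sign $[\X_t]_j$ has mean $a_t=\tanh(\delta Z_t)$ and the others are fair. The likelihood ratio of the observations in a set $\cA$ of times is therefore
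$$
\Gamma_j(\cA)=\prod_{u\in\cA}\big(1+a_u[\X_u]_j\big).
$$
Each factor lies between $e^{-2\delta|Z_u|}$ and $e^{\delta|Z_u|}$.

For $1\le t<n+2^Q$, group the recent times by age:
$$
\cA_{t,0}=\{t\},\qquad\cA_{t,r}=\{u:\ t-2^r<u\le t-2^{r-1}\}\quad(1\le r\le Q).
$$
Let $\cG_{t,r}=\sigma(\X_u:u\le t-2^r)$, and define under $\PP_0$
$$
I_{t,r}=I\big(M_t;(\X_u)_{u\in\cA_{t,r}}\,\big|\,\cG_{t,r}\big).
$$
The chain rule gives
\begin{equation}
\sum_{r=0}^QI_{t,r}=I\big(M_t;(\X_u)_{t-2^Q<u\le t}\,\big|\,\cG_{t,Q}\big)\le B.
\label{eq:budget}
\end{equation}
We also need two functions of $Z$:
$$
\Lambda_t=\exp\Big(\delta\sum_{t-2^Q<u\le t}|Z_u|\Big),\qquad V_t=\max_{0\le r\le Q}\frac1{|\cA_{t,r}|}\sum_{u\in\cA_{t,r}}Z_u^2.
$$

\noindent\textbf{Step 1: checkpoints.} Fix $q\in\{0,\ldots,Q\}$ and an offset $o\in[2^q]$. The \emph{checkpoints} are $o,o+2^q,o+2\cdot2^q,\ldots$, up to the first one that is at least $n$. Under every $\PP_j$, the states at these times form a Markov chain that starts from $M_{o-2^q}=M_0$ and ends at $M_n$. The ratio of its transition probabilities under $\PP_j$ and $\PP_0$ is
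$$
\rho_{t,j}=\EE_0\big\{\Gamma_j(\cA_{t,0}\cup\cdots\cup\cA_{t,q})\,\big|\,M_{t-2^q},M_t\big\}.
$$
We have $\EE_0\rho_{t,j}=1$ and $\rho_{t,j}\ge\Lambda_t^{-2}$. For $\rho>0$,
$$
-\log\rho\le1/\rho-1=-(\rho-1)+(\rho-1)^2/\rho.
$$
Data processing and the chain rule for divergence now give
\begin{equation}
D_j\le\sum_{\text{checkpoints }t}\EE_0(-\log\rho_{t,j})\le\sum_{\text{checkpoints }t}\Lambda_t^2\,\EE_0(\rho_{t,j}-1)^2.
\label{eq:checkpoint}
\end{equation}

\noindent\textbf{Step 2: one transition.} Fix a checkpoint $t$. For $0\le r\le q$, set
$$
f_{r,j}=\big\{\Gamma_j(\cA_{t,r})-1\big\}\prod_{r<r'\le q}\Gamma_j(\cA_{t,r'}).
$$
These terms telescope, so that
\begin{equation}
\rho_{t,j}-1=\sum_{r=0}^q\EE_0\{f_{r,j}\,|\,M_{t-2^q},M_t\}.
\label{eq:telescope}
\end{equation}
Given $\cG_{t,r}$, the variable $f_{r,j}$ is a centered function of the independent fair signs $([\X_u]_j)_{u\in\cA_{t,r}}$. Flipping the sign at time $u$ changes it by at most $2|a_u|\Lambda_t$. Moreover, $\sum_{u\in\cA_{t,r}}a_u^2\le\delta^22^rV_t$. The state $M_{t-2^q}$ is $\cG_{t,r}$-measurable. Hence Jensen's inequality and Lemma~\ref{lem:transport}, applied conditionally on $\cG_{t,r}$, give
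\begin{align*}
\EE_0\big[\EE_0\{f_{r,j}|M_{t-2^q},M_t\}^2\big]&\le\EE_0\big[\EE_0\{f_{r,j}|\cG_{t,r},M_t\}^2\big]\\
&\le2\delta^2\Lambda_t^2V_t\,2^r\,I\big(M_t;([\X_u]_j)_{u\in\cA_{t,r}}\,\big|\,\cG_{t,r}\big).
\end{align*}
The $d$ sign vectors in this display are independent given $\cG_{t,r}$. So the information terms sum over $j$ to at most $I_{t,r}$. Apply Minkowski's inequality to \eqref{eq:telescope} in the norm $(\sum_j\EE_0(\cdot)^2)^{1/2}$, and then the Cauchy--Schwarz inequality with $\sum_{r\le q}2^{r/2}\le4\cdot2^{q/2}$. This yields
\begin{equation}
\sum_{j=1}^d\EE_0(\rho_{t,j}-1)^2\le2\delta^2\Lambda_t^2V_t\Big(\sum_{r=0}^q2^{r/2}\sqrt{I_{t,r}}\Big)^2\le8\delta^2\Lambda_t^2V_t\,2^q\sum_{r=0}^q2^{(r-q)/2}I_{t,r}.
\label{eq:transition}
\end{equation}

\noindent\textbf{Step 3: averaging over offsets and scales.} Insert \eqref{eq:transition} into \eqref{eq:checkpoint} and average over the $2^q$ offsets. Every checkpoint lies in $[1,n+2^Q)$, and each time is a checkpoint for at most one offset. Thus, for every $q\le Q$,
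$$
\sum_{j=1}^dD_j\le8\delta^2\sum_{1\le t<n+2^Q}\Lambda_t^4V_t\sum_{r=0}^q2^{(r-q)/2}I_{t,r}.
$$
The quantities $D_j$, $\Lambda_t$, $V_t$ and $I_{t,r}$ do not depend on $q$. Sum over $q=0,\ldots,Q$, and use $\sum_{q\ge r}2^{(r-q)/2}\le4$ together with \eqref{eq:budget}. We obtain
\begin{equation}
(Q+1)\sum_{j=1}^dD_j\le32\delta^2B\sum_{1\le t<n+2^Q}\Lambda_t^4V_t.
\label{eq:scales}
\end{equation}

\noindent\textbf{Step 4: averaging over $Z$.} Independence, Jensen's inequality and $2^Q\delta\le1$ give
$$
\EE\Lambda_t^8=\big(\EE e^{8\delta|Z_1|}\big)^{2^Q}\le\EE e^{8|Z_1|}\le C.
$$
Center each average in the definition of $V_t$, and bound the largest squared deviation by the sum of the squared deviations. Since $\sum_r|\cA_{t,r}|^{-1}\le3$,
$$
\EE V_t^2\le2(\EE Z_1^2)^2+6\,\mathrm{Var}(Z_1^2)\le C.
$$
So $\EE(\Lambda_t^4V_t)\le C$ by the Cauchy--Schwarz inequality. By \eqref{eq:convex} and \eqref{eq:scales},
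\begin{equation}
\sum_{j=1}^d\KL\big(\PP_0^{M_n}\,\|\,\PP_j^{M_n}\big)\le\frac{C\delta^2B(n+2^Q)}{Q+1}.
\label{eq:final}
\end{equation}
Finally take $Q=\lfloor\log_2(1/\delta)\rfloor$, for which $Q+1\ge\frac12\log(e/\delta)$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Lemma~\ref{lem:reduction}(i) gives $n\ge c(s\sigma^2/\eps)\log(d/s)$, and also $n\ge1/\delta$. Fix the seed and the set $\cS_0$ from part (ii). The states of the estimator then have the form required by Proposition~\ref{prop:scales}, and $\widehat\bb$ is a function of $M_n$. Data processing gives
$$
\frac d3\le\frac{C\delta^2Bn}{\log(e/\delta)}.
$$
Since $s\sigma^2/\eps=8/\delta^2$, we have $\log(e/\delta)\ge c\log(s\sigma^2/\eps)$. Hence $n\ge c(s\sigma^2/\eps)(d/B)\log(s\sigma^2/\eps)$. Averaging the two lower bounds proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:other}}

\noindent\textbf{Upper bounds.} Run the algorithm with $\kappa=1$ and $b=\lfloor B/8\rfloor$. The condition on $B$ gives $b\ge m$. By Theorem~\ref{thm:upper} and \eqref{eq:simplify}, the sample size has the claimed order. The algorithm uses at most $4b+\bar s\le B$ attributes per observation, which settles the attribute model.

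In the communication model, the earlier messages will determine the state of the algorithm. The holder of observation $t$ computes the residual $r=\X_t^\top\bb-Y_t$. It sends the at most $4b+\bar s$ signs that the algorithm uses, and one scalar. During a tournament the scalar is $\cR_\sigma(\cC_A(r))$. During SGD it is $\cC_{2R}(\cR_\gamma(\eta_tr))$.

Rounding and clipping are symmetric about zero. Multiplying the scalar by $[\X_t]_j$ therefore gives a valid increment for coordinate $j$. The extra clipping at $2R$ does not change the result of \eqref{eq:sgd}. The roundings of different coordinates are now dependent, which our proofs allow. The scalar takes at most $Cw$ bits, so the message fits in $B$ bits by \eqref{eq:simplify}.

\medskip\noindent\textbf{Lower bounds.} Lemma~\ref{lem:reduction}(i) supplies the term $(s\sigma^2/\eps)\log(d/s)$. By part (ii), it remains to bound the sum of the divergences there by $C\delta^2Bn$.

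In the communication model, let $M_t$ be the list of the first $t$ messages. The proof of \eqref{eq:final} uses the size of the state only through \eqref{eq:budget}. With $Q=0$ that inequality still holds: $M_{t-1}$ is $\cG_{t,0}$-measurable, and the new message has $B$ bits. So \eqref{eq:final} with $Q=0$ gives the required bound.

In the attribute model, also reveal $Z_t$ and $[\X_t]_{\cS_0}$ after the coordinates for time $t$ have been chosen. These determine $Y_t$. For $j\notin\cS_0$, the conditional laws of what is seen at time $t$ under $\PP_0$ and $\PP_j$ coincide unless coordinate $j$ is read. If it is read, their divergence is
$$
-\tfrac12\EE\log\{1-\tanh^2(\delta Z_t)\}=\EE\log\cosh(\delta Z_t)\le\tfrac12\delta^2\EE Z_t^2\le\delta^2.
$$
At most $B$ coordinates are read at each time. By the chain rule, the divergences sum to at most $\delta^2Bn$. \qed

\section{Technical Lemmas}

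Both lemmas are standard, and we include the short proofs. We use the Donsker--Varadhan inequality: for probability measures $\nu,\nu_0$ and a bounded function $h$,
\begin{equation}
\EE_\nu h\le\KL(\nu\|\nu_0)+\log\EE_{\nu_0}e^h.
\label{eq:dv}
\end{equation}

\begin{lemma}[Martingale Bernstein Inequality]
\label{lem:bernstein}
Let $W_t$ be $\cF_{t+1}$-measurable, with $\EE\{W_t|\cF_t\}=0$ and $\|W_t|\cF_t\|_{\Psi_1}\le v$ for a constant $v$. Then, for all $u>0$,
$$
\PP\Big(\Big|\frac1T\sum_{t=1}^TW_t\Big|\ge2vu\Big)\le2\exp(-T\min\{u,u^2\}).
$$
\end{lemma}

\begin{proof}
The norm bound gives $\sum_{k\ge2}\EE\{|W_t/v|^k|\cF_t\}/k!\le1$. So $\EE\{e^{\lambda W_t}|\cF_t\}\le1+\lambda^2v^2\le e^{\lambda^2v^2}$ for $|\lambda|\le1/v$. Iterate this bound and apply Markov's inequality with $\lambda=\pm\min\{u,1\}/v$.
\end{proof}

\begin{lemma}[Transportation Inequality]
\label{lem:transport}
Let $\zeta$ be uniform on $\{\pm1\}^k$. Suppose $\EE f(\zeta)=0$, and flipping coordinate $u$ changes $f$ by at most $2h_u$. Then every discrete random variable $W$ satisfies
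$$
\EE\big[\EE\{f(\zeta)|W\}^2\big]\le2\Big(\sum_uh_u^2\Big)I(W;\zeta).
$$
\end{lemma}

\begin{proof}
Let $\nu_0$ be the uniform law. The bounded differences inequality \citep{mcdiarmid} gives $\log\EE_{\nu_0}e^{\lambda f}\le\frac12\lambda^2\sum_uh_u^2$ for all real $\lambda$. Apply \eqref{eq:dv} with $h=\lambda f$ and optimize over $\lambda$. This gives $(\EE_\nu f)^2\le2(\sum_uh_u^2)\KL(\nu\|\nu_0)$ for every $\nu$. Take $\nu$ to be the conditional law of $\zeta$ given $W$, and average over $W$.
\end{proof}

\end{document}
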